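\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\labelenumi}{{\rm(\theenumi)}}
\renewcommand{\theenumi}{\roman{enumi}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\F}{\mathbb F}
\newcommand{\End}{{\rm End}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Span}{{\rm Span}}
\newcommand{\Sym}{{\rm Sym}}

\begin{document}
\title{\bf Pseudo intertwiners for arbitrary Leonard triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a Leonard triple $A,B,C$ over a field $\F$. Pseudo intertwiners for this triple are invertible maps $W,W',W''$ such that $A$ commutes with $W$ and $W^{-1}BW-C$, and cyclically. For $q$-Racah type, Terwilliger proved that they exist, and that $W'W$, $W''W'$, $WW''$ are commuting maps with scalar product. We strengthen this theorem in three ways. First, we remove the hypothesis on the type. Every Leonard triple, in any characteristic, has pseudo intertwiners after a rescaling that needs at most two square roots, and the same conclusions hold whenever pseudo intertwiners exist. Second, when $W^2$ is not a scalar (for instance in $q$-Racah type), we embed the three commuting maps in a two-parameter family of commuting triples with the same product. Third, for generic $q$-Racah parameters there are no further multiplicative relations: modulo scalars, $W,W',W''$ generate the free product $\mathbb Z^2*\mathbb Z/2\mathbb Z$.
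\end{abstract}

\section{Introduction}

Our subject is the Leonard triples of Curtin \cite{mlt}, which grew out of the Leonard pairs of Terwilliger \cite{LP}. Fix a field $\F$ and a nonzero finite-dimensional $\F$-vector space $V$, and write $\End(V)$ for the algebra of linear maps on $V$. Two elements of $\End(V)$ form a Leonard pair when each has an ordered eigenbasis on which the other acts by an irreducible tridiagonal matrix. Three elements form a Leonard triple when each has an ordered eigenbasis on which both of the others act in this way.

\medskip
\noindent Leonard triples have mostly been studied one type at a time. The types are named $q$-Racah \cite{huang}, Racah \cite{gao}, Krawtchouk and Bannai/Ito; a guide to the literature is in \cite[Section~1]{T}. Following the published title of \cite{T}, we call invertible maps $W,W',W''\in\End(V)$ \emph{pseudo intertwiners} for a Leonard triple $A,B,C$ when
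\begin{equation}\label{eq:def}
\begin{aligned}
&A \text{ commutes with } W \text{ and } W^{-1}BW-C,\\
&B \text{ commutes with } W' \text{ and } (W')^{-1}CW'-A,\\
&C \text{ commutes with } W'' \text{ and } (W'')^{-1}AW''-B.
\end{aligned}
\end{equation}
The three differences in \eqref{eq:def} can be made zero for Curtin's modular triples \cite{mlt,spin}. Modular triples are also constructed from totally bipartite pairs in \cite{TB}. The work closest to ours is \cite{T}. It is proved there that a triple of $q$-Racah type has pseudo intertwiners, that these are unique up to scalars, and that
\begin{equation}\label{eq:three}
W'W,\qquad W''W',\qquad WW''
\end{equation}
commute with each other and have scalar product \cite[Theorems~7.6, 13.4, 13.5]{T}. The squares of the pseudo intertwiners are related to the Lusztig automorphisms of the $q$-Onsager algebra \cite{T,lusztig}; for the braid group action on the Askey--Wilson algebra see \cite{avatars}. We know of no earlier version of the theorem of \cite{T} for triples that are neither modular nor of $q$-Racah type.

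\medskip
\noindent We improve this theorem in three ways. Assume $\dim V\geq2$, the case $\dim V=1$ being trivial.

Our first result has no hypothesis on the type or on the field. To every Leonard triple $A,B,C$ we attach a point $(\kappa:\kappa':\kappa'')$ of the projective plane over $\F$, with nonzero coordinates. We prove that $xA,yB,zC$ has pseudo intertwiners if and only if $(x^2:y^2:z^2)=(\kappa:\kappa':\kappa'')$. So every Leonard triple has them after a rescaling, over an extension of $\F$ of degree at most $4$. Whenever they exist they are unique up to scalars, and the maps \eqref{eq:three} commute and have scalar product (Theorem~\ref{thm:main}). The proof uses no classification of Leonard pairs or triples.

Our second result is new even for $q$-Racah type. Suppose that $W^2$ is not a scalar. We construct maps $W(u)$, $W'(u)$, $W''(u)$ that depend rationally on $u$ and reduce to $W,W',W''$ at $u=1$. We prove that if $uu'u''=1$, then
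\[
W'(1/u')\,W(u),\qquad W''(1/u'')\,W'(u'),\qquad W(1/u)\,W''(u'')
\]
commute, and their product is a scalar independent of the parameters (Theorem~\ref{thm:family}). The commutation and product theorems of \cite{T} correspond to the single point $u=u'=u''=1$. Generically the condition $uu'u''=1$ is also necessary.

Our third result says that the multiplicative relations found in \cite{T} are complete. For a triple of $q$-Racah type whose parameters are algebraically independent over $\mathbb Q$, they give a presentation of the group generated by $W,W',W''$ modulo scalars. This group is $\mathbb Z^2*\mathbb Z/2\mathbb Z$, in every dimension (Theorem~\ref{thm:group}).

\medskip
\noindent Several ideas come from earlier work. Our starting point is a theorem of Nomura and Terwilliger \cite{NT}, quoted as Proposition~\ref{prop:NT}. From it we derive $\mathbb Z_3$-symmetric relations for all Leonard triples; such relations are known type by type, see for example \cite{huang,gao}. The argument of Section~\ref{sec:product}, and the device of placing the maps \eqref{eq:three} in the algebra generated by $A+B+C$, are from \cite{T}. That device fails for Racah and Bannai/Ito type. In the latter case we use instead the quadratic elements of Genest, Vinet and Zhedanov \cite{GVZ}. In Section~\ref{sec:family} the role of $A+B+C$ is played by a combination $xA+yB+zC$, which is an algebraic Heun operator in the sense of \cite{heun}. The eigenvalues of $W(u)$ follow the pattern of those of the trigonometric $R$-matrix \cite{jimbo}, and our second result is analogous to the commutativity statements that come from the Yang--Baxter equation.

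\medskip
\noindent Sections~\ref{sec:prelim} and \ref{sec:LT} collect background. The $\mathbb Z_3$-symmetric relations are derived in Section~\ref{sec:rel}. Sections~\ref{sec:W} and \ref{sec:product} concern the existence of the pseudo intertwiners and the product of their squares. Section~\ref{sec:family} treats the two-parameter family, and Section~\ref{sec:hk} the case in which $W^2$ is a scalar. The first result is assembled in Section~\ref{sec:main}, and the third is proved in Section~\ref{sec:group}.

\section{Preliminaries about tridiagonal matrices}\label{sec:prelim}

From now on $\dim V=d+1$ with $d\geq1$. Rows and columns are indexed by $0,1,\ldots,d$, and indices $i,j$ are \emph{adjacent} if $|i-j|=1$. A matrix is \emph{tridiagonal} if its $(i,j)$-entry vanishes for $|i-j|>1$. It is \emph{irreducible tridiagonal} if in addition its $(i,j)$-entry is nonzero for all adjacent $i,j$. We write $I$ for the identity, $[X,Y]=XY-YX$, and $\langle X\rangle$ for the algebra of polynomials in $X$. A multiple of $I$ is called a scalar.

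\begin{lemma}\label{lem:cyclic}
Let $R$ be a commutative subalgebra of $\End(V)$ such that $Rv=V$ for some $v\in V$. Then every map that commutes with all of $R$ lies in $R$.
\end{lemma}
\begin{proof}
If $G$ is such a map, choose $X\in R$ with $Gv=Xv$. Then $(G-X)V=R(G-X)v=0$.
\end{proof}

\begin{lemma}\label{lem:tri}
Let $H\in\End(V)$ be irreducible tridiagonal in a basis $\{v_i\}_{i=0}^d$.
\begin{enumerate}
\item We have $\langle H\rangle v_0=V$, and every map commuting with $H$ lies in $\langle H\rangle$.
\item A tridiagonal map commuting with $H$ lies in $\Span\{I,H\}$.
\item A diagonal map commuting with $H$ is a scalar.
\item There is a nondegenerate symmetric bilinear form on $V$ for which $H$ and all diagonal maps are self-adjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
For $0\le n\le d$, the vector $H^nv_0$ is a nonzero multiple of $v_n$ plus a combination of $v_0,\ldots,v_{n-1}$. This and Lemma~\ref{lem:cyclic} give (i). A map as in (ii) equals $f(H)$ with $\deg f\le d$, and sends $v_0$ into $\Span\{v_0,v_1\}$; hence $\deg f\le1$. In (iii), adjacent diagonal entries must agree. For (iv), make the $v_i$ orthogonal, with nonzero squares $m_i$ chosen recursively so that $m_iH_{ij}=m_jH_{ji}$ for adjacent $i,j$.
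\end{proof}

\section{Leonard triples}\label{sec:LT}

\begin{definition}[{\cite[Definition~1.2]{mlt}}]
Maps $A,B,C\in\End(V)$ form a \emph{Leonard triple} if for each $X$ among them, $V$ has a basis in which $X$ is diagonal and the other two maps are irreducible tridiagonal. Such a basis is called an \emph{$X$-basis}.
\end{definition}

Fix a Leonard triple $A,B,C$ on $V$, together with an $A$-basis $\{v_i\}_{i=0}^d$, a $B$-basis and a $C$-basis. Matrix entries $X_{ij}$ refer to the $A$-basis unless we say otherwise. Put $\theta_i=A_{ii}$, and let $E_i$ be the projection onto $\F v_i$ along the other $v_j$. For adjacent $i,j$ define
\begin{equation}\label{eq:lambda}
\lambda_{ij}=C_{ij}/B_{ij}\neq0 .
\end{equation}
The substitution of $B,C,A$ for $A,B,C$ will be called \emph{rotation}. If $f$ is an object attached to $A,B,C$, then $f'$ and $f''$ are obtained from $f$ by rotating once and twice. For example, $\lambda'_{ij}$ is the ratio of the $(i,j)$-entries of $A$ and $C$ in the $B$-basis.

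\begin{lemma}\label{lem:basic}
The $\theta_i$ are distinct, so the maps commuting with $A$ are the diagonal maps, and these form $\langle A\rangle$. A map that commutes with two of $A,B,C$ is a scalar. In particular no two of $A,B,C$ commute.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:tri}(i), applied in the $B$-basis, shows that the minimal polynomial of the diagonalizable map $A$ has degree $d+1$. This gives the first assertion. The others follow from Lemma~\ref{lem:tri}(iii) and rotation.
\end{proof}

The following result holds for every Leonard pair $A,B$ over every field.

\begin{proposition}[{\cite[Theorem~3.2]{NT}}]\label{prop:NT}
A map that is tridiagonal in both the $A$-basis and the $B$-basis lies in $\Span\{I,A,B,AB,BA\}$.
\end{proposition}

\begin{lemma}\label{lem:indep}
If $I,A,B,C$ are linearly independent, then so are $[A,B]$, $[B,C]$, $[C,A]$.
\end{lemma}
\begin{proof}
Otherwise, after rotating, $[B,C]+s[C,A]+t[A,B]=0$ for some $s,t\in\F$. The left side equals $[B-sA,\,C-tA]$. Both $B-sA$ and $C-tA$ are irreducible tridiagonal in the $A$-basis. By Lemma~\ref{lem:tri}(ii), $C-tA\in\Span\{I,B-sA\}$, a contradiction.
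\end{proof}

\begin{example}[{\cite[Section~5]{T}, \cite{huang}}]\label{ex:qR}
Let $a,b,c,q\in\F$ be nonzero with $q^4\ne1$, subject to the inequalities of \cite[Assumption~5.1]{T}. These inequalities hold if $a,b,c,q$ are algebraically independent over $\mathbb Q$. The triple of \emph{$q$-Racah type} with Huang data $(a,b,c,d)$ satisfies $\theta_i=aq^{2i-d}+a^{-1}q^{d-2i}$ and
\begin{equation}\label{eq:qR}
C+\frac{qAB-q^{-1}BA}{q^2-q^{-2}}=\frac{(c+c^{-1})(q^{d+1}+q^{-d-1})+(a+a^{-1})(b+b^{-1})}{q+q^{-1}}\,I,
\end{equation}
together with the rotated equations, in which $a,b,c$ are rotated as well. By \cite[Proposition~5.8]{T}, in some basis $A$ is lower bidiagonal with diagonal entries $\theta_i$ and subdiagonal entries $1$, while $B$ is upper bidiagonal with diagonal entries $\theta'_i$ and $(i-1,i)$-entry
\[
\varphi_i=\frac{q^{d+1}}{ab}(q^i-q^{-i})(q^{i-d-1}-q^{d-i+1})(q^{-i}-abcq^{i-d-1})(q^{-i}-abc^{-1}q^{i-d-1}).
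\]
\end{example}

\section{The $\mathbb Z_3$-symmetric relations}\label{sec:rel}

In this section $A,B,C$ is an arbitrary Leonard triple.

\begin{theorem}\label{thm:rel}
There exist $h,k,p,p',p'',e,e',e''\in\F$ and nonzero $\kappa,\kappa',\kappa''\in\F$ such that
\begin{align}
hBC+kCB+p''B+p'C+eI&=\kappa A,\label{eq:r1}\\
hCA+kAC+pC+p''A+e'I&=\kappa'B,\label{eq:r2}\\
hAB+kBA+p'A+pB+e''I&=\kappa''C.\label{eq:r3}
\end{align}
If $d=1$, they can be chosen so that $h\ne k$ or $h=k=0$.
\end{theorem}
\begin{proof}
Suppose first that $xA+yB+zC$ is a scalar for some $(x,y,z)\ne(0,0,0)$. No two of $A,B,C$ commute, so $xyz\ne0$. Take $h=k=0$, $(p,p',p'')=(yz,zx,xy)$ and $(\kappa,\kappa',\kappa'')=(-x^2,-y^2,-z^2)$.

Now suppose that $I,A,B,C$ are linearly independent. We claim that there are $h,k$ and nonzero $\kappa,\kappa',\kappa''$ with
\begin{equation}\label{eq:pre}
\begin{aligned}
hBC+kCB+m_1B+n_1C+eI&=\kappa A,\\
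hCA+kAC+m_2C+n_2A+e'I&=\kappa'B,\\
hAB+kBA+m_3A+n_3B+e''I&=\kappa''C
\end{aligned}
\end{equation}
for suitable values of the other coefficients.

If $d=1$ then $I,A,B,C$ is a basis of $\End(V)$. We have $(AB)_{01}=\theta_0B_{01}$ and $(AB)_{10}=\theta_1B_{10}$, so $AB\notin\Span\{I,A,B\}$. The same holds after rotation, so the claim is true with $(h,k)=(1,0)$.

If $d\ge2$, use Proposition~\ref{prop:NT} to write
\begin{align*}
C&\in h_1AB+k_1BA+g_1B+\Span\{I,A\},\\
B&\in h_2CA+k_2AC+g_2C+\Span\{I,A\},\\
A&\in h_3BC+k_3CB+\Span\{I,B,C\}.
\end{align*}
By linear independence, no pair $(h_n,k_n)$ is zero. The $(i,j)$-entries of the first two lines show that the polynomial
\[
f(s,t)=(g_1+h_1s+k_1t)(g_2+k_2s+h_2t)
\]
satisfies $f(\theta_i,\theta_j)=1$ for all adjacent $i,j$. For some $\mu\in\F$,
\[
f(s,t)-f(t,s)=(s-t)\bigl((h_1k_2-k_1h_2)(s+t)+\mu\bigr).
\]
Evaluate this at $(\theta_0,\theta_1)$ and $(\theta_2,\theta_1)$. Since $\theta_0,\theta_1,\theta_2$ are distinct, $h_1k_2=k_1h_2$. By rotation, $h_3k_1=k_3h_1$. So the three pairs $(h_n,k_n)$ are proportional, and the claim follows.

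Take the commutators of $A$, $B$, $C$ with the first, second and third equation of \eqref{eq:pre} respectively, and add. The cubic terms cancel, because
\[
[A,BC]+[B,CA]+[C,AB]=0=[A,CB]+[B,AC]+[C,BA].
\]
What remains is
\[
(m_1-n_2)[A,B]+(m_2-n_3)[B,C]+(m_3-n_1)[C,A]=0.
\]
By Lemma~\ref{lem:indep} the three coefficients vanish. Put $p=m_2$, $p'=m_3$, $p''=m_1$.
\end{proof}

We fix coefficients as in Theorem~\ref{thm:rel}, including its last sentence. Rotation leaves $h,k$ unchanged and permutes the other coefficients as their primes indicate.

\begin{corollary}\label{cor:lambda}
For adjacent $i,j$,
\[
\lambda_{ij}=\frac{p+h\theta_i+k\theta_j}{\kappa''},\qquad
\lambda_{ij}\lambda_{ji}=\frac{\kappa'}{\kappa''},\qquad
\lambda'_{ij}\lambda'_{ji}=\frac{\kappa''}{\kappa},\qquad
\lambda''_{ij}\lambda''_{ji}=\frac{\kappa}{\kappa'}.
\]
\end{corollary}
\begin{proof}
The first formula is the $(i,j)$-entry of \eqref{eq:r3}. The $(j,i)$-entry of \eqref{eq:r2} reads $(p+h\theta_i+k\theta_j)\lambda_{ji}=\kappa'$, which gives the second. Rotate to get the others.
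\end{proof}

Thus the projective point $(\kappa:\kappa':\kappa'')$ depends only on the triple.

\begin{definition}
The triple $A,B,C$ is \emph{normalized} if $\kappa=\kappa'=\kappa''$.
\end{definition}

\begin{lemma}\label{lem:scale}
For nonzero $x,y,z\in\F$, the Leonard triple $xA,yB,zC$ is normalized if and only if $(x^2:y^2:z^2)=(\kappa:\kappa':\kappa'')$.
\end{lemma}
\begin{proof}
The rescaling multiplies $\lambda_{ij},\lambda'_{ij},\lambda''_{ij}$ by $z/y$, $x/z$, $y/x$. Apply Corollary~\ref{cor:lambda}.
\end{proof}

\section{The elements $W$, $W'$, $W''$}\label{sec:W}

\begin{proposition}\label{prop:exist}
An invertible $W$ satisfying the first line of \eqref{eq:def} exists if and only if $\kappa'=\kappa''$. It is then unique up to a nonzero scalar factor. Consequently $A,B,C$ has pseudo intertwiners if and only if it is normalized.
\end{proposition}
\begin{proof}
An invertible map commuting with $A$ has the form $W=\sum_it_iE_i$ with all $t_i\ne0$. The map $W^{-1}BW-C$ is tridiagonal, and for adjacent $i,j$ its $(i,j)$-entry is $(t_j/t_i-\lambda_{ij})B_{ij}$. So it commutes with $A$ exactly when $t_j/t_i=\lambda_{ij}$ for all adjacent $i,j$. These equations are solvable if and only if $\lambda_{ij}\lambda_{ji}=1$ for all adjacent $i,j$, and then the solution is determined by $t_0$. Now use Corollary~\ref{cor:lambda} and rotation.
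\end{proof}

\begin{assumption}\label{ass:norm}
Until the end of Section~\ref{sec:hk}, the triple $A,B,C$ is normalized.
\end{assumption}

\begin{definition}\label{def:W}
Write $\lambda_n=\lambda_{n-1,n}$ for $1\le n\le d$, and put
\[
W=\sum_{i=0}^d\lambda_1\lambda_2\cdots\lambda_i\,E_i,\qquad\qquad \delta=\frac{k-h}{\kappa}.
\]
The maps $W'$, $W''$ are defined by rotation. Note that rotation fixes $\delta$.
\end{definition}

By the proof of Proposition~\ref{prop:exist}, these $W,W',W''$ are pseudo intertwiners.

\begin{lemma}\label{lem:delta}
For adjacent $i,j$,
\begin{equation}\label{eq:delta}
\lambda_{ji}=\lambda_{ij}^{-1}=\lambda_{ij}+\delta(\theta_i-\theta_j).
\end{equation}
If $h\ne k$, then every $\lambda_{ij}^2\ne1$ and $W^2$ is not a scalar. If $h=k$, then every $\lambda_{ij}^2=1$ and $W^2=I$.
\end{lemma}
\begin{proof}
Corollary~\ref{cor:lambda} gives \eqref{eq:delta}. The rest follows because $\theta_i\ne\theta_j$.
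\end{proof}

\begin{example}\label{ex:qR2}
A triple of $q$-Racah type is normalized, with $h=q$, $k=-q^{-1}$ and $\kappa=q^{-2}-q^2$. Here $\delta=(q-q^{-1})^{-1}$ and $\lambda_n=-a^{-1}q^{d-2n+1}$. Hence $W=\sum_i(-1)^ia^{-i}q^{i(d-i)}E_i$, in agreement with \cite{T}.
\end{example}

\section{The product of the squares}\label{sec:product}

\begin{lemma}\label{lem:sq}
We have $W^2CW^{-2}=C+\delta[A,B]$ and $W^{-2}BW^2=B+\delta[C,A]$.
\end{lemma}
\begin{proof}
In each equation both sides are tridiagonal and have the same diagonal. For adjacent $i,j$, \eqref{eq:lambda} and \eqref{eq:delta} give
\begin{align*}
(W^2CW^{-2})_{ij}&=\lambda_{ji}^2C_{ij}=\lambda_{ji}B_{ij}=C_{ij}+\delta(\theta_i-\theta_j)B_{ij},\\
(W^{-2}BW^2)_{ij}&=\lambda_{ij}^2B_{ij}=\lambda_{ij}C_{ij}=B_{ij}+\delta(\theta_j-\theta_i)C_{ij}.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:prod}
There is a nonzero $\sigma\in\F$ such that $(W'')^2(W')^2W^2=\sigma I$. Moreover $(WW'')(W''W')(W'W)=\sigma I$.
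\end{proposition}
\begin{proof}
By Lemma~\ref{lem:sq} and its rotations,
\[
W^2CW^{-2}=(W')^{-2}C(W')^2,\qquad (W')^2A(W')^{-2}=(W'')^{-2}A(W'')^2.
\]
Thus $(W')^2W^2$ commutes with $C$, and $(W'')^2(W')^2$ commutes with $A$. Hence $(W'')^2(W')^2W^2$ commutes with both $A$ and $C$, and is a scalar by Lemma~\ref{lem:basic}. Conjugating by $W$ gives the second assertion.
\end{proof}

\section{The elements $W(u)$, $W'(u)$, $W''(u)$}\label{sec:family}

In this section we assume $h\ne k$; equivalently, $W^2$ is not a scalar.

\begin{definition}\label{def:Wu}
A nonzero $u\in\F$ is \emph{admissible for $A$} if $1+u\lambda_{ij}\ne0$ for all adjacent $i,j$. For such $u$ put
\[
W(u)=\sum_{i=0}^d\ \prod_{n=1}^i\frac{1+u\lambda_n}{1+u\lambda_n^{-1}}\;E_i .
\]
Admissibility for $B$, $C$ and the maps $W'(u)$, $W''(u)$ are defined by rotation.
\end{definition}

At most $2d$ nonzero values of $u$ are excluded. By Lemma~\ref{lem:delta} the value $1$ is admissible, and $u$ is admissible if and only if $1/u$ is.

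\begin{lemma}\label{lem:Wu}
For admissible $u$, the map $W(u)$ is invertible, commutes with $A$, and is not a scalar. Moreover $W(1)=W$ and $W(u)W(1/u)=W^2$.
\end{lemma}
\begin{proof}
Put $r(u)=(1+u\lambda_n)/(1+u\lambda_n^{-1})$. Then $r(u)\ne0$, and $r(u)\neq1$ because $\lambda_n^2\ne1$. Also $r(1)=\lambda_n$ and $r(u)r(1/u)=\lambda_n^2$.
\end{proof}

\begin{lemma}\label{lem:conj}
For admissible $u$,
\begin{align}
W(u)\,(B+uC)\,W(u)^{-1}&=B+uC+u\delta[A,B],\label{eq:c1}\\
W(u)^{-1}(C+uB)\,W(u)&=C+uB+u\delta[C,A].\label{eq:c2}
\end{align}
\end{lemma}
\begin{proof}
Only the $(i,j)$-entries with $i,j$ adjacent need to be compared. The map $X\mapsto W(u)^{-1}XW(u)$ multiplies such an entry by $(1+u\lambda_{ij})/(1+u\lambda_{ji})$. We have
\[
(B+uC)_{ij}=(1+u\lambda_{ij})B_{ij},\qquad (C+uB)_{ij}=(1+u\lambda_{ji})C_{ij}.
\]
So the left sides of \eqref{eq:c1} and \eqref{eq:c2} have entries $(1+u\lambda_{ji})B_{ij}$ and $(1+u\lambda_{ij})C_{ij}$. By \eqref{eq:delta}, so do the right sides.
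\end{proof}

\begin{definition}\label{def:P}
Let $u,u',u''$ be admissible for $A,B,C$ respectively. Define
\begin{align*}
P&=W'(1/u')\,W(u), & H&=u'A+B/u+C,\\
P'&=W''(1/u'')\,W'(u'), & H'&=u''B+C/u'+A,\\
P''&=W(1/u)\,W''(u''), & H''&=uC+A/u''+B.
\end{align*}
\end{definition}

\begin{lemma}\label{lem:PH}
The map $H$ is irreducible tridiagonal in the $A$-basis and commutes with $P$. The rotated statements hold for $H',P'$ and for $H'',P''$.
\end{lemma}
\begin{proof}
For adjacent $i,j$ we have $H_{ij}=u^{-1}(1+u\lambda_{ij})B_{ij}\ne0$. By \eqref{eq:c1}, $W(u)HW(u)^{-1}=H+\delta[A,B]$. Rotate \eqref{eq:c2}, take $1/u'$ as the parameter, and multiply by $u'$. The result is
\[
W'(1/u')^{-1}(u'A+C)\,W'(1/u')=u'A+C+\delta[A,B].
\]
Since $W'(1/u')$ commutes with $B$, we get $W'(1/u')^{-1}HW'(1/u')=H+\delta[A,B]$. Therefore $PHP^{-1}=H$.
\end{proof}

\begin{theorem}\label{thm:family}
Let $A,B,C$ be a normalized Leonard triple for which $W^2$ is not a scalar, and let $u,u',u''$ be admissible with $uu'u''=1$. Then $P,P',P''$ are polynomials in $H$. In particular they mutually commute. Their product is $\sigma I$, where $\sigma$ is the constant of Proposition~\ref{prop:prod}.
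\end{theorem}
\begin{proof}
From $uu'u''=1$ we get $H=u'H'=H''/u$. By Lemma~\ref{lem:PH} each of $P,P',P''$ commutes with $H$, so it lies in $\langle H\rangle$ by Lemma~\ref{lem:tri}(i). By Lemma~\ref{lem:Wu} and Proposition~\ref{prop:prod},
\[
P''P'P=W(1/u)\,(W'')^2(W')^2\,W(u)=\sigma\,W(1/u)\,W^{-2}\,W(u)=\sigma I.\qedhere
\]
\end{proof}

The equation $uu'u''=1$ is Ceva's condition: it says that the planes spanned by $A,B+uC$, by $B,C+u'A$ and by $C,A+u''B$ share a line when $A,B,C$ are linearly independent. Here is a converse to Theorem~\ref{thm:family}. Its eigenvalue hypothesis holds generically, by Note~\ref{note:generic}.

\begin{proposition}\label{prop:converse}
Let $u,u',u''$ be admissible. Suppose that $P$ has $d+1$ distinct eigenvalues in an algebraic closure of $\F$, and commutes with $P'$. Then $uu'u''=1$.
\end{proposition}
\begin{proof}
The centralizer of $P$ is commutative and contains $H$ and $P'$. So $P'$ commutes with $H$. It also commutes with $H'$, and hence with $H-u'H'=(1/u-u'u'')B$. Suppose $uu'u''\ne1$. Then $P'$ commutes with $B$ and $H'$, so it is a scalar by Lemma~\ref{lem:tri}(iii) in the $B$-basis. Now $W'(u')$ is a multiple of $W''(1/u'')^{-1}$, so it commutes with both $B$ and $C$. By Lemma~\ref{lem:basic} it is a scalar, contrary to Lemma~\ref{lem:Wu}.
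\end{proof}

\begin{example}
For $q$-Racah type, Theorem~\ref{thm:family} applies with
\[
W(u)=\sum_{i=0}^d\ \prod_{n=1}^i\frac{1-ua^{-1}q^{d-2n+1}}{1-uaq^{2n-d-1}}\;E_i .
\]
In this case $\sigma=(abc)^{-d}q^{d(d-1)}$, by \cite[Proposition~12.1]{T}.
\end{example}

\section{The case $h=k$}\label{sec:hk}

In this section we assume $h=k$, so that $W,W',W''$ have square $I$. We show that the maps \eqref{eq:three} still commute. A different argument is needed, because $A+B+C$ now can be a scalar or satisfy a quadratic equation.

\begin{lemma}\label{lem:easy}
If $\F$ has characteristic $2$, or if $h=k=0$, then the maps \eqref{eq:three} mutually commute.
\end{lemma}
\begin{proof}
In characteristic $2$, Lemma~\ref{lem:delta} gives $\lambda_{ij}=1$, so $W=W'=W''=I$. Assume that the characteristic is not $2$ and $h=k=0$. By Corollary~\ref{cor:lambda}, all $\lambda_{ij}$ equal $\varepsilon=p/\kappa\in\{1,-1\}$, so $W=\sum_i\varepsilon^iE_i$. The $(0,1)$-entry of \eqref{eq:r1} gives $\varepsilon''+\varepsilon'\varepsilon=0$, that is, $\varepsilon\varepsilon'\varepsilon''=-1$.

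If two of $\varepsilon,\varepsilon',\varepsilon''$ equal $1$, then two of $W,W',W''$ equal $I$, and the assertion is clear. Otherwise all three equal $-1$, and $A+B+C$ is a scalar by \eqref{eq:r1}. Then $K=[A,B]=[B,C]=[C,A]$ is fixed by rotation. In the $A$-basis, $K$ is irreducible tridiagonal with zero diagonal, so it anticommutes with $W$. By rotation it anticommutes with $W'$ and $W''$. Hence the maps \eqref{eq:three} commute with $K$, and lie in $\langle K\rangle$ by Lemma~\ref{lem:tri}(i).
\end{proof}

In the remainder of this section $h=k\ne0$ and the characteristic is not $2$. By our choice of coefficients, $d\ge2$. Divide \eqref{eq:r1}--\eqref{eq:r3} by $h$, so that $h=k=1$. Then replace $A,B,C$ by
\[
\kappa^{-1}(A+\tfrac12pI),\qquad \kappa^{-1}(B+\tfrac12p'I),\qquad \kappa^{-1}(C+\tfrac12p''I).
\]
This changes neither the three bases nor the ratios \eqref{eq:lambda}, so it does not change $W,W',W''$. The relations become the Bannai/Ito relations
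\begin{equation}\label{eq:BI}
BC+CB=A+\omega I,\quad\ CA+AC=B+\omega'I,\quad\ AB+BA=C+\omega''I
\end{equation}
with $\omega,\omega',\omega''\in\F$. For adjacent $i,j$ we now have $\lambda_{ij}=\theta_i+\theta_j\in\{1,-1\}$. Since $\theta_{n-1}\ne\theta_{n+1}$, the signs $\lambda_1,\ldots,\lambda_d$ alternate.

\begin{definition}
Cut the sequence $v_0,\ldots,v_d$ between $v_{n-1}$ and $v_n$ whenever $\lambda_n=-1$. The spans of the pieces, taken in order, are the \emph{blocks} $U_0,\ldots,U_m$ of the $A$-basis. Following \cite{GVZ}, put $\widehat A=A^2-A$, $\widehat B=B^2-B$, $\widehat C=C^2-C$, and
\[
H=A+B+C,\qquad\qquad K=[\widehat A,\widehat B].
\]
\end{definition}

The end blocks $U_0,U_m$ have dimension $1$ or $2$, and all other blocks have dimension $2$. We set $U_{-1}=U_{m+1}=0$.

\begin{lemma}\label{lem:HK}
The following hold.
\begin{enumerate}
\item $H^2-H$ is a scalar.
\item $H$ preserves every block. On a block of dimension $2$, both of its off-diagonal entries are nonzero.
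\item $K$ commutes with $H$ and is fixed by rotation.
\item $KU_n\subseteq U_{n-1}+U_{n+1}$. Also $K_{ij}=0$ if $|i-j|>2$, and $K_{ij}\ne0$ if $|i-j|=2$.
\item $W$ acts on $U_n$ as $(-1)^n$. Each of $W,W',W''$ commutes with $H$ and anticommutes with $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{eq:BI}, $[A,B^2]=[AB+BA,B]=[C,B]$, and likewise $[A,C^2]=[B,C]$. So $Q=A^2+B^2+C^2$ commutes with $A$, and by rotation with $B$. Hence $Q$ is a scalar. By \eqref{eq:BI} again, $H^2=Q+H+(\omega+\omega'+\omega'')I$.

(ii) For adjacent $i,j$ we have $H_{ij}=(1+\lambda_{ij})B_{ij}$.

(iii) For adjacent $i,j$ we have $\widehat A_{ii}-\widehat A_{jj}=(\theta_i-\theta_j)(\lambda_{ij}-1)$. So $\widehat A$ acts as a scalar on each block, and the scalars for consecutive blocks differ. By (ii), $\widehat A$ commutes with $H$. By rotation so do $\widehat B$ and $\widehat C$, and hence so does $K$. The sum $\widehat A+\widehat B+\widehat C=Q-H$ commutes with each of its summands, which gives $[\widehat A,\widehat B]=[\widehat B,\widehat C]=[\widehat C,\widehat A]$.

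(iv) We have $K_{ij}=(\widehat A_{ii}-\widehat A_{jj})\widehat B_{ij}$. The entry $\widehat B_{ij}$ is zero for $|i-j|>2$ and nonzero for $|i-j|=2$. There is at most one cut between $v_i$ and $v_j$ if $|i-j|\le2$, and exactly one if $|i-j|=2$. Now use the description of $\widehat A$ just obtained.

(v) The first statement is Definition~\ref{def:W}. By (ii) and (iv), $W$ commutes with $H$ and anticommutes with $K$. Both $H$ and $K$ are fixed by rotation, so the same holds for $W'$ and $W''$.
\end{proof}

Let $R$ be the commutative algebra generated by $H$ and $K$. By Lemma~\ref{lem:HK}(v), the maps \eqref{eq:three} commute with $R$. The next lemma shows in particular that $R$ has a cyclic vector in characteristic $0$.

\begin{lemma}\label{lem:corner}
Suppose that $Rv\ne V$ for all $v\in V$. Then:
\begin{enumerate}
\item in each of the three bases both end blocks have dimension $1$, so that $d+1=2m$;
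\item $(H-\frac12I)^2=0$;
\item $m$ is an odd prime, equal to the characteristic of $\F$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:HK}(iv), the only $K$-invariant subspace containing $v_0$ and $v_1$ is $V$.

(i) If $\dim U_0=2$, then $Rv_0$ contains $v_0,v_1$ by Lemma~\ref{lem:HK}(ii), so $Rv_0=V$. Hence $\dim U_0=1$. The same argument applies to the reversed basis and after rotation.

(ii) Since $d\ge2$, we have $m\ge2$ and $\dim U_1=2$. Write $Hv_0=\eta v_0$. By Lemma~\ref{lem:HK}(i), $(H-\eta I)(H-(1-\eta)I)=0$. Suppose $\eta\ne1-\eta$. As $H$ is not a scalar on $U_1$, it has an eigenvector $y\in U_1$ with eigenvalue $1-\eta$. The space $R(v_0+y)$ contains $v_0$ and $y$. It therefore contains $Kv_0$, which is a nonzero vector of $U_1$ with $H$-eigenvalue $\eta$. So it contains $U_0+U_1$ and equals $V$, a contradiction. Thus $\eta=\frac12$.

(iii) By (i), $\theta_{2n}+\theta_{2n+1}=-1$ for $0\le n\le m-1$, and $\theta_{2n-1}+\theta_{2n}=1$ for $1\le n\le m-1$. So $\tr(A)=-m$, and by rotation $\tr(H)=-3m$. But $\tr(H)=m$ by (ii). Hence $4m=0$ in $\F$, and the characteristic is an odd prime $\ell$ dividing $m$. The elements $\theta_{2n}=\theta_0+2n$ $(0\le n\le m-1)$ are distinct, so $m\le\ell$.
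\end{proof}

\begin{proposition}\label{prop:BI}
The maps \eqref{eq:three} mutually commute.
\end{proposition}
\begin{proof}
If $Rv=V$ for some $v$, apply Lemma~\ref{lem:cyclic}. Otherwise Lemma~\ref{lem:corner} applies. Put $N=H-\frac12I$, $M=NV$ and $L=\ker N$. We have $N^2=0$, and $N$ has rank $1$ on $U_n$ for $1\le n\le m-1$. Therefore
\[
M=NU_1\oplus\cdots\oplus NU_{m-1},\qquad\quad L=U_0\oplus M\oplus U_m .
\]
The subspaces $M\subseteq L$ are invariant under $K,W,W',W''$.

We first describe $K$ on $M$, $L/M$ and $V/L$. For $1\le n\le m-2$, the components $U_n\to U_{n+1}$ and $U_{n+1}\to U_n$ of $K$ commute with $N$. By Lemma~\ref{lem:HK}(iv) their matrices are triangular with nonzero diagonal, so they are bijective. Hence, in a basis of $M$ with one vector from each $NU_n$, the map $K$ is irreducible tridiagonal with zero diagonal. Since $m-1$ is even, $K$ is invertible on $M$. The map $N$ identifies $V/L$ with $M$, so $K$ is also invertible on $V/L$. Finally $K(U_0+U_m)\subseteq L\cap(U_1+U_{m-1})\subseteq M$, so $K$ is zero on $L/M$.

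Let $V_0$ and $V_1$ be the kernel and image of $K^{2d+2}$. Then $V=V_0\oplus V_1$, and both summands are invariant under $R,W,W',W''$. The previous paragraph gives $\dim V_0=2$, $L=V_0\oplus M$ and $M\subseteq V_1$. We treat the two summands separately.

On $V_1$, the kernel and image of $N$ both equal $M$. By Lemma~\ref{lem:tri}(i) we can choose $y\in V_1$ with $\langle K\rangle Ny=M$. Then $\langle K\rangle y+M=V_1$, so $Ry=V_1$. By Lemma~\ref{lem:cyclic} the maps \eqref{eq:three} commute on $V_1$.

On $V_0\cong L/M$, the eigenvalues of $W$ are $1$ and $(-1)^m=-1$. Rotation fixes $V_0$, so each of $W,W',W''$ has determinant $-1$ on $V_0$. By Lemma~\ref{lem:tri}(iv), $V$ has a nondegenerate symmetric bilinear form for which $A$ and $B$ are self-adjoint. Then $C$ is self-adjoint by \eqref{eq:BI}. So $W,W',W''$ are self-adjoint involutions, and therefore isometries. Since $K^2$ is self-adjoint, $V_0$ is orthogonal to $V_1$, and the form is nondegenerate on $V_0$. Thus the maps \eqref{eq:three} restrict to elements of ${\rm SO}(V_0)$. This group is abelian, because $\dim V_0=2$ and the characteristic is not $2$.
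\end{proof}

\section{The elements $W'W$, $W''W'$, $WW''$}\label{sec:main}

We now drop Assumption~\ref{ass:norm} and state our first main result.

\begin{theorem}\label{thm:main}
Let $A,B,C$ be any Leonard triple over any field $\F$, with $\dim V\ge2$. Let $\kappa,\kappa',\kappa''$ be as in Theorem~\ref{thm:rel}.
\begin{enumerate}
\item For nonzero $x,y,z\in\F$, the triple $xA,yB,zC$ has pseudo intertwiners if and only if $(x^2:y^2:z^2)=(\kappa:\kappa':\kappa'')$. Such $x,y,z$ exist in an extension of $\F$ of degree at most $4$.
\item If $A,B,C$ has pseudo intertwiners $W,W',W''$, then each is unique up to a nonzero scalar factor.
\item In that case $W'W$, $W''W'$, $WW''$ mutually commute, and their product is a scalar.
\end{enumerate}
\end{theorem}
\begin{proof}
Parts (i) and (ii) follow from Lemma~\ref{lem:scale} and Proposition~\ref{prop:exist}; for the extension, adjoin square roots of $\kappa'/\kappa$ and $\kappa''/\kappa$. In (iii) the triple is normalized, and by (ii) we may take $W,W',W''$ as in Definition~\ref{def:W}. If $h\ne k$, the three maps commute by Theorem~\ref{thm:family} with $u=u'=u''=1$. If $h=k$, they commute by Lemma~\ref{lem:easy} and Proposition~\ref{prop:BI}. Their product is a scalar by Proposition~\ref{prop:prod}.
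\end{proof}

\section{The group generated by $W$, $W'$, $W''$}\label{sec:group}

\begin{definition}
Let $\Gamma$ be the group with generators $\mathsf w,\mathsf w',\mathsf w''$ and the following relations: the elements $\mathsf w'\mathsf w$, $\mathsf w''\mathsf w'$, $\mathsf w\mathsf w''$ mutually commute, and their product is $1$.
\end{definition}

By Theorem~\ref{thm:main}, each normalized Leonard triple gives a homomorphism $\Gamma\to{\rm PGL}(V)$ that sends $\mathsf w,\mathsf w',\mathsf w''$ to the classes of $W,W',W''$. It need not be injective; for instance $W^2=I$ when $h=k$. We will show that it is injective for generic triples of $q$-Racah type.

\begin{lemma}\label{lem:Gamma}
Put $\mathsf x=\mathsf w'\mathsf w$, $\mathsf z=\mathsf w\mathsf w''$ and $\mathsf j=\mathsf w\mathsf w''\mathsf w'$. Then $\Gamma$ has the presentation $\langle\mathsf x,\mathsf z,\mathsf j\mid\mathsf{xz}=\mathsf{zx},\ \mathsf j^2=1\rangle$. In particular $\Gamma\cong\mathbb Z^2*\mathbb Z/2\mathbb Z$.
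\end{lemma}
\begin{proof}
In the free group on $\mathsf w,\mathsf w',\mathsf w''$ we have $\mathsf w=\mathsf j^{-1}\mathsf{zx}$, $\mathsf w'=\mathsf z^{-1}\mathsf j$ and $\mathsf w''=\mathsf w^{-1}\mathsf z$. So $\mathsf x,\mathsf z,\mathsf j$ is another free basis. Since $\mathsf{zx}\,(\mathsf w''\mathsf w')=\mathsf j^2$, the two sets of relations are equivalent.
\end{proof}

\begin{lemma}\label{lem:faithful}
Let $r_1,r_2,s$ be algebraically independent over $\mathbb Q$. The homomorphism from $\Gamma$ to ${\rm PGL}_2$ given by
\[
\mathsf x\mapsto\begin{pmatrix}r_1&0\\0&1\end{pmatrix},\qquad
\mathsf z\mapsto\begin{pmatrix}r_2&0\\0&1\end{pmatrix},\qquad
\mathsf j\mapsto J=\begin{pmatrix}s&1-s\\1+s&-s\end{pmatrix}
\]
is injective.
\end{lemma}
\begin{proof}
We have $J^2=I$, and the map is injective on each free factor. An element of $\Gamma$ that is not conjugate into a free factor has a conjugate whose image is $G=D_1J\cdots D_nJ$. Here $n\ge1$ and $D_i={\rm diag}(\mu_i,1)$, with $\mu_i\ne1$ a Laurent monomial in $r_1,r_2$. The coefficient of $s$ in $J$ is the rank one matrix $(1,1)^{\rm t}(1,-1)$. So $\tr(G)$ is a polynomial in $s$ whose $s^n$-coefficient is $\prod_i(\mu_i-1)\ne0$. On the other hand $\det G$ does not involve $s$. Hence $\tr(G)^2\ne4\det G$, and $G$ is not a scalar.
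\end{proof}

From here on $\F$ has characteristic $0$, the elements $a,b,c,q\in\F$ are algebraically independent over $\mathbb Q$, and $A,B,C$ is the triple of Example~\ref{ex:qR}. Put $\mathbb K=\mathbb Q(a,b,c)$. A matrix over $\mathbb K(q)$ is \emph{regular} if no entry has a pole at $q=1$. Its \emph{limit} is then its value at $q=1$.

Let $\Sym^d$ be the $d$-th symmetric power representation of ${\rm GL}_2(\mathbb K)$, and let $\pi$ be the corresponding representation of $\mathfrak{sl}_2(\mathbb K)$. We use the basis in which $\pi\left(\begin{smallmatrix}x&y\\z&-x\end{smallmatrix}\right)$ is tridiagonal, with $(i,i)$-entry $(d-2i)x$, $(i-1,i)$-entry $(d-i+1)y$ and $(i,i-1)$-entry $iz$. The map $\pi$ is injective, and conjugation by $\Sym^d(g)$ sends $\pi(X)$ to $\pi(gXg^{-1})$.

\begin{lemma}\label{lem:limit}
There exist a basis of $V$ and $g,g',g''\in{\rm GL}_2(\mathbb K)$ such that:
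\begin{enumerate}
\item $W,W',W''$ and their inverses are regular, and the limits of $W,W',W''$ are $\Sym^d(g)$, $\Sym^d(g')$, $\Sym^d(g'')$;
\item the eigenvalues of $g$, $g'$, $g''$ are $\{1,-a^{-1}\}$, $\{1,-b^{-1}\}$, $\{1,-c^{-1}\}$;
\item $g'g$ and $gg''$ commute with a common matrix that has two distinct eigenvalues.
\end{enumerate}
\end{lemma}
\begin{proof}
Rescale the basis of Example~\ref{ex:qR} so that $A$ has $(i,i-1)$-entry $q^i-q^{-i}$ and $B$ has $(i-1,i)$-entry $\varphi_i/(q^i-q^{-i})$. Put
\[
\widetilde A=\frac{A-(a+a^{-1})I}{q-q^{-1}},
\]
and define $\widetilde B,\widetilde C$ by rotation. Abbreviate $\alpha=\frac12(a-a^{-1})$, $\beta=\frac12(b-b^{-1})$ and $\xi=ab+(ab)^{-1}-c-c^{-1}$. Inspection of the entries shows that $\widetilde A,\widetilde B$ are regular, with limits $\pi(\mathbf a),\pi(\mathbf b)$, where
\[
\mathbf a=\begin{pmatrix}-\alpha&0\\1&\alpha\end{pmatrix},\qquad\quad
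\mathbf b=\begin{pmatrix}-\beta&-\xi\\0&\beta\end{pmatrix}.
\]
Equation \eqref{eq:qR} can be rewritten as
\begin{align*}
(q+q^{-1})\widetilde C={}&(c+c^{-1})\frac{(q^d-1)(q-q^{-d-1})}{q-q^{-1}}\,I\\
&-(a+a^{-1})\widetilde B-(b+b^{-1})\widetilde A-q\widetilde A\widetilde B+q^{-1}\widetilde B\widetilde A .
\end{align*}
The first term on the right has limit $0$. So $\widetilde C$ is regular with limit $\pi(\mathbf c)$, where
\[
\mathbf c=-\tfrac12\bigl((a+a^{-1})\mathbf b+(b+b^{-1})\mathbf a+[\mathbf a,\mathbf b]\bigr)
=\begin{pmatrix}\gamma&\xi/a\\-1/b&-\gamma\end{pmatrix}
\]
and $\gamma=\frac12(c+c^{-1})-(ab)^{-1}$. The eigenvalues of $\mathbf c$ are $\pm\frac12(c-c^{-1})$.

The eigenvalues of $\widetilde A$ have the distinct limits $(2i-d)\alpha$, $0\le i\le d$. By Lagrange interpolation $E_i$ is regular, and its limit is the projection onto the $(2i-d)\alpha$-eigenspace of $\pi(\mathbf a)$. By Example~\ref{ex:qR2}, $W^{\pm1}$ is regular, and the limit of $W$ acts on this eigenspace as $(-a^{-1})^i$. So the limit of $W$ is $\Sym^d(g)$, where $g$ acts as $1$ and $-a^{-1}$ on the eigenspaces of $\mathbf a$ for $-\alpha$ and $\alpha$ respectively. The same argument with $\mathbf b$ and $\mathbf c$ produces $g'$ and $g''$. This proves (i) and (ii).

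By Theorem~\ref{thm:family} with $u=u'=u''=1$, the maps $W'W$ and $WW''$ commute with $\widetilde A+\widetilde B+\widetilde C$. Passing to the limit, $g'g$ and $gg''$ commute with the traceless matrix $\mathbf a+\mathbf b+\mathbf c$. Its determinant is a quadratic polynomial in $c+c^{-1}$ over $\mathbb Q(a,b)$ with leading coefficient $-\frac14$, and so is nonzero. This proves (iii).
\end{proof}

\begin{theorem}\label{thm:group}
Let $d\ge1$, and let $A,B,C$ have $q$-Racah type with Huang data $(a,b,c,d)$, where $a,b,c,q$ are algebraically independent over $\mathbb Q$. Then the homomorphism $\Gamma\to{\rm PGL}(V)$ is injective. Thus $W,W',W''$ generate a copy of $\mathbb Z^2*\mathbb Z/2\mathbb Z$ in ${\rm PGL}(V)$, and every relation among them in this group follows from those of Theorem~\ref{thm:main}{\rm(iii)}.
\end{theorem}
\begin{proof}
If a group word in $W,W',W''$ is a scalar, then so is its limit. By Lemma~\ref{lem:limit}(i), the same word in $g,g',g''$ then commutes with $\mathfrak{sl}_2(\mathbb K)$ and is a scalar. So $g,g',g''$ define a homomorphism $\rho:\Gamma\to{\rm PGL}_2(\mathbb K)$, and it suffices to prove that $\rho$ is injective. We work over an algebraic closure of $\mathbb K$.

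The function $\tau(X)=\tr(X)^2/\det X$ is well defined on ${\rm PGL}_2$ and invariant under conjugation. By Lemma~\ref{lem:limit}(ii), its values at $g,g',g''$ are
\begin{equation}\label{eq:tau}
2-a-a^{-1},\qquad 2-b-b^{-1},\qquad 2-c-c^{-1}.
\end{equation}
These are algebraically independent over $\mathbb Q$.

By Lemma~\ref{lem:limit}(iii), after a conjugation $\rho(\mathsf x)$ and $\rho(\mathsf z)$ are represented by ${\rm diag}(r_1,1)$ and ${\rm diag}(r_2,1)$ for some $r_1,r_2$. Represent $\rho(\mathsf j)$ by a matrix $J$ with $J^2=I$. Up to scalars, $g,g',g''$ are words in these three matrices. If $J$ were triangular, its diagonal entries would be $\pm1$, and the values \eqref{eq:tau} would lie in $\mathbb Q(r_1,r_2)$. This is impossible, since that field has transcendence degree at most $2$.

So both off-diagonal entries of $J$ are nonzero, and $\tr(J)=0$. Let $s$ be the upper left entry of $J$. The off-diagonal entries have product $1-s^2$, so a further diagonal conjugation brings $J$ to the form in Lemma~\ref{lem:faithful}. Now the values \eqref{eq:tau} lie in $\mathbb Q(r_1,r_2,s)$. Hence $r_1,r_2,s$ are algebraically independent, and $\rho$ is injective by Lemma~\ref{lem:faithful}.
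\end{proof}

\begin{note}\label{note:generic}
In the above proof, the eigenvalues of the limit of $W'W$ are proportional to $1,r_1,\ldots,r_1^d$, and these are distinct. So $W'W$ has distinct eigenvalues. The discriminant of the characteristic polynomial of $P$ is therefore a rational function of $u,u'$ that is nonzero at $(1,1)$. Thus, for the triple of Theorem~\ref{thm:group} and admissible parameters with $(u,u')$ outside a plane curve, Theorem~\ref{thm:family} and Proposition~\ref{prop:converse} show that $P,P',P''$ mutually commute if and only if $uu'u''=1$.
\end{note}

\end{document}
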